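\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\cost}{cost}

\begin{document}
\title{Metric $1$-median selection: A short extremal proof of the query lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $1$-median of an $n$-point metric space is a point whose total distance to
all points is smallest. Chang proved that, for every constant integer $h\ge2$,
deterministic algorithms with $o(n^{1+1/(h-1)})$ distance queries cannot find a
$(2h-\Omega(1))$-approximate $1$-median. We give a short proof of this theorem.
In place of an adversary that maintains evolving graphs, it uses one sparse
graph, chosen so that the algorithm's sequence of answers is lexicographically
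least.
\end{abstract}

\section{Introduction}

In {\sc metric $1$-median}, we may query the distances of an $n$-point metric
space and must select a point minimizing the total distance to all points. With
randomness, $O(n/\epsilon^2)$ time suffices for a $(1+\epsilon)$-approximation,
as Indyk~\cite{Ind99,Ind00} shows.

Without randomness, Chang~\cite{Cha13,Cha15} and Wu~\cite{Wu14} achieve the
ratio $2h$ in $O(n^{1+1/h})$ time for each constant integer $h\ge2$. In the
other direction, Chang~\cite{Cha18} shows that $o(n^{1+1/(h-1)})$ queries allow
no constant ratio below $2h$, extending his earlier result for
$h=2$~\cite{Cha17}. Hence the best deterministic ratio with $O(n^{1+\epsilon})$
queries is exactly $2\lceil1/\epsilon\rceil$ for every constant
$\epsilon\in(0,1)$. This paper gives a new, self-contained proof of Chang's
lower bound.\footnote{As in his theorem, $h$ is a constant. We do not pursue the
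appendix of~\cite{Cha18}, which discusses $h$ growing with $n$.}

The proof in~\cite{Cha18} answers the queries by an adversary that maintains a
growing graph and a shrinking graph. It then cuts the latter into layers, plants
a good point, adjusts the distances of the queried pairs and verifies that the
result is a metric consistent with all the answers. Adversaries also underlie
later lower bounds for $O(n)$-query $1$-median selection~\cite{Cha22}, for
$k$-clustering~\cite{BEF23,CF25} and for estimating the average
distance~\cite{EMN25}. We make a single extremal choice instead. Given an
algorithm $A$, the steps are these:
\begin{enumerate}[(i)]
\item Among the graphs obeying a degree constraint, take a graph $G$ on which
the sequence of answers received by $A$ is lexicographically least.
\item Deduce from the degree constraint that $A$'s output is at distance $h$
from most points.
\item Join a rarely queried point $\alpha$ to most points by edges of weight
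$1/2$.
\item Observe that if the new edges changed an answer, then so would one edge
allowed by the degree constraint, contrary to the choice of $G$.
\end{enumerate}

The shape of the hard instance is Chang's. We take from~\cite{Cha17,Cha18} the
reserved set $S$, the degree bound of order $n^{1/(h-1)}$ with the counting that
goes with it, the distances $h$ and $h-1/2$, the planted point and the exchange
of two edges of weight $1/2$ for one of weight $1$. Our contribution is
step~(i), a standard extremal device that we have not seen used for this
problem, together with the one-edge argument in step~(iv). These leave no graph
sequences, invariants or layers to maintain. Moreover, $A$ is only ever run on
truncated shortest-path metrics, so the metric axioms hold automatically.

Sec.~\ref{sec:def} fixes notation. Sec.~\ref{sec:main} begins with step~(i).
Steps~(ii)--(iv) occupy Secs.~\ref{sec:output}--\ref{sec:consistent}, and
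Sec.~\ref{sec:together} derives the theorem.

\section{Definitions}\label{sec:def}

Write $[n]=\{1,2,\ldots,n\}$, and write $xy$ for the unordered pair of distinct
points $x$ and $y$. For a metric $d$ on $[n]$, let
$$\cost_d(x)=\sum_{y\in[n]}d(x,y).$$
The run of a deterministic algorithm $A$ that is given $n$ and oracle access to
$d$ is denoted by $A^d$. Its {\em transcript} is the sequence of answers that it
receives, in order. We call $A$ a $c$-approximation algorithm if, for all $n$
and $d$, the output $z$ of $A^d$ satisfies
$\cost_d(z)\le c\cdot\min_x\cost_d(x)$.

The known upper bound is recorded only for Theorem~\ref{thm:tradeoff}. The
lower bound does not use it.

\begin{fact}[\cite{Cha13,Cha15,Wu14}]\label{fact:upper}
For every constant integer $h\ge2$, some deterministic $(2h)$-approximation
algorithm for {\sc metric $1$-median} runs in $O(n^{1+1/h})$ time.
\end{fact}

What a deterministic algorithm does next depends only on $n$ and the answers so
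far. Induction on $i$ therefore gives the following.

\begin{fact}\label{fact:run}
If metrics $d$ and $d'$ on $[n]$ agree on the first $i$ queries of $A^d$, then
$A^{d'}$ makes the same first $i$ queries, and the two runs follow them with the
same query or the same output.
\end{fact}

Graphs are undirected and have vertex set $[n]$ and positive edge weights. Paths
do not repeat vertices, and $w(P)$ is the total weight of a path $P$. With an
integer $h\ge2$ fixed, {\em all graph distances are truncated at $h$}:
$$d_G(x,y)=\min\bigl(\{h\}\cup\{w(P)\mid
\text{$P$ is an $x$-$y$ path in $G$}\}\bigr).$$
This is a metric for every graph $G$, because
$\min\{s+t,h\}\le\min\{s,h\}+\min\{t,h\}$ for $s,t\in[0,\infty]$. Adding edges
to $G$ cannot increase $d_G$.

\section{Query complexity vs.\ approximation ratio}\label{sec:main}

Fix an integer $h\ge2$, a constant $\delta\in(0,1/3)$ and a deterministic
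$o(n^{1+1/(h-1)})$-query algorithm $A$. We may assume that $A$ queries only
pairs of distinct points. At the price of $n-1$ more queries, we may also assume
that it queries every pair containing its output. Finally, by repeating a query
if necessary, let it make exactly $q=q(n)=o(n^{1+1/(h-1)})$ queries on every
metric on $[n]$.

Put
$$S=\bigl[\lfloor\delta n\rfloor\bigr]
\qquad\text{and}\qquad
D=\bigl\lfloor(\delta n)^{1/(h-1)}\bigr\rfloor,$$
so that $|S|\le\delta n$ and $D^{h-1}\le\delta n$. As $q/D=o(n)$, we can take
$n$ so large that
\begin{equation}\label{eq:large}
D\ge2\qquad\text{and}\qquad \frac{2hq}{D}<|S|.
\end{equation}

Call a pair {\em long} if it meets $S$. Give the long pairs weight $h-1/2$ and
all other pairs weight $1$. A simple graph with these edge weights is
{\em admissible} if
\begin{center}
every vertex has at most $D$ neighbors outside $S$.
\end{center}
There are finitely many admissible graphs, and the edgeless graph is one of
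them. So we can make the following choice.
\begin{quote}
{\em Let $G$ be an admissible graph for which the transcript of $A^{d_G}$ is
lexicographically least and which, subject to that, has the fewest edges.}
\end{quote}
Let $E$ be the edge set of $G$, let $Q$ be the set of pairs queried by $A^{d_G}$
and let $z$ be the output of $A^{d_G}$. For a pair $e$, write $G+e$ for the
graph with edge set $E\cup\{e\}$, weighted as above.

\begin{lemma}\label{lem:oneedge}
If $G+e$ is admissible, then $d_{G+e}$ and $d_G$ agree on $Q$.
\end{lemma}
\begin{proof}
Otherwise, consider the first query of $A^{d_G}$ on which they differ. By
Fact~\ref{fact:run}, $A^{d_{G+e}}$ makes this query too, after the same earlier
answers. As $d_{G+e}\le d_G$, it receives a smaller answer. Its transcript is
thus lexicographically smaller, contradicting the choice of $G$.
\end{proof}

\begin{lemma}\label{lem:fewedges}
$|E|\le(h-1)q$.
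\end{lemma}
\begin{proof}
For each $ab\in Q$ with $d_G(a,b)<h$, pick an $a$-$b$ path in $G$ of weight
$d_G(a,b)$. It has at most $h-1$ edges. Deleting from $G$ every edge on none of
these paths leaves an admissible graph with at most $(h-1)q$ edges. The deletion
preserves the distances of all pairs in $Q$ and hence, by Fact~\ref{fact:run},
the transcript. Now use the minimality of $|E|$.
\end{proof}

\subsection{The total distance from $A$'s output to all points}
\label{sec:output}

Admissibility makes the balls of $d_G$ small, and therefore makes $z$ costly.

\begin{lemma}\label{lem:ball}
For all $v\in[n]$ and $r\in[h]$, at most $2D^{r-1}$ points $u\notin S$ satisfy
$d_G(v,u)<r$.
\end{lemma}
\begin{proof}
Each such $u$ is reached from $v$ by a path of weight less than $r\le h$. The
path has at most $r-1$ edges, and if one of them is long, then it is the only
edge. With or without a long edge, then, every vertex after $v$ lies outside
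$S$. Admissibility leaves at most $D$ choices for each step, so there are at
most $1+D+\cdots+D^{r-1}\le2D^{r-1}$ such paths.
\end{proof}

Taking $v=z$ and $r=h$, we obtain
\begin{equation}\label{eq:output}
\cost_{d_G}(z)\ge h\left(n-|S|-2D^{h-1}\right)\ge h(1-3\delta)n.
\end{equation}

\subsection{Planting a point close to most points}\label{sec:plant}

Let $B$ be the set of points that lie in at least $D$ pairs of $E\cup Q$.
Lemma~\ref{lem:fewedges} gives $|E\cup Q|\le hq$, so $|B|\le2hq/D<|S|$
by~(\ref{eq:large}). Pick $\alpha\in S\setminus B$ and define
$$U=\bigl\{u\in[n]\setminus(S\cup B)\bigm|
d_G(b,u)\ge h-1\text{ for all $b$ with $\alpha b\in Q$}\bigr\}.$$
Form $G^*$ from $G$ by adding an edge $\alpha u$ of weight $1/2$ for each
$u\in U$, allowing parallel edges. Call the added edges {\em spokes}. The hard
instance for $A$ is the metric
$$d=d_{G^*}.$$

\begin{lemma}\label{lem:alpha}
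$\cost_d(\alpha)\le(1/2+4h\delta)n$.
\end{lemma}
\begin{proof}
As $\alpha\notin B$, fewer than $D$ points $b$ satisfy $\alpha b\in Q$. Applying
Lemma~\ref{lem:ball} to each of them with $r=h-1$,
$$n-|U|\le|S|+|B|+D\cdot2D^{h-2}\le4\delta n.$$
The points of $U$ are within distance $1/2$ of $\alpha$, and the rest are within
distance $h$.
\end{proof}

\subsection{Consistency with the answers given to $A$}\label{sec:consistent}

It remains to see that $A$ does not notice the spokes.

\begin{lemma}\label{lem:consistent}
The metrics $d$ and $d_G$ agree on $Q$.
\end{lemma}
\begin{proof}
Suppose not. As $d\le d_G$, there are $ab\in Q$ and an $a$-$b$ path $P$ in $G^*$
with
$$w(P)<d_G(a,b)\le h.$$
Then $P$ uses a spoke and so visits $\alpha$. We find a pair $e$ such that $G+e$
is admissible and $d_{G+e}(a,b)\le w(P)$, which contradicts
Lemma~\ref{lem:oneedge}.
\begin{enumerate}[{Case}~1:]
\item $\alpha$ is an end of $P$, say $\alpha=a$. Then $P$ is a spoke $\alpha u$
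followed by a $u$-$b$ path in $G$. As $u\in U$ and $\alpha b\in Q$, we have
$w(P)\ge1/2+(h-1)$. Take $e=\alpha b$, which has weight $h-1/2\le w(P)$. The
graph $G+e$ is admissible: the point $\alpha\notin B$ has fewer than $D$
neighbors in $G$, and $b$ gains no neighbor outside $S$.
\item $\alpha$ is an inner vertex of $P$. One of the two edges of $P$ at
$\alpha$ is a spoke. So is the other, since an edge of $G$ at $\alpha$ is long
and would force $w(P)\ge h$. Let these spokes be $u\alpha$ and $\alpha v$, and
take $e=uv$. As $u,v\notin S$, the weight of $e$ is $1$, so replacing the two
spokes by $e$ gives an $a$-$b$ path in $G+e$ of weight $w(P)$. The graph $G+e$
is admissible because $u,v\notin B$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Putting the pieces together}\label{sec:together}

\begin{theorem}[Chang~\cite{Cha18}]\label{thm:lower}
Let the integer $h\ge2$ and the real $\epsilon>0$ be constants. No deterministic
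algorithm making $o(n^{1+1/(h-1)})$ queries is a $(2h-\epsilon)$-approximation
algorithm for {\sc metric $1$-median}.
\end{theorem}
\begin{proof}
Apply the above construction to such an algorithm $A$. By
Lemma~\ref{lem:consistent} and Fact~\ref{fact:run}, $A^d$ outputs $z$. Every
pair containing $z$ is in $Q$, so Lemma~\ref{lem:consistent} also gives
$\cost_d(z)=\cost_{d_G}(z)$. By inequality~(\ref{eq:output}) and
Lemma~\ref{lem:alpha},
$$\frac{\cost_d(z)}{\cost_d(\alpha)}\ge\frac{h(1-3\delta)}{1/2+4h\delta}.$$
The right-hand side tends to $2h$ as $\delta\to0$. Fix $\delta$ so that it
exceeds $2h-\epsilon$. Then, for every sufficiently large $n$, the algorithm
misses the ratio $2h-\epsilon$ on $([n],d)$.
\end{proof}

The two consequences drawn in~\cite{Cha18} follow just as they do there.

\begin{theorem}[Chang~\cite{Cha18}]\label{thm:tradeoff}
For every constant $\epsilon\in(0,1)$, the least approximation ratio of a
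deterministic $O(n^{1+\epsilon})$-query algorithm for {\sc metric $1$-median} is
$2\lceil1/\epsilon\rceil$. The same holds for $O(n^{1+\epsilon})$-time
algorithms.
\end{theorem}
\begin{proof}
Let $h=\lceil1/\epsilon\rceil\ge2$, so that $1/h\le\epsilon<1/(h-1)$.
Fact~\ref{fact:upper} attains the ratio $2h$ in $O(n^{1+\epsilon})$ time, and
Theorem~\ref{thm:lower} excludes every smaller constant ratio with
$O(n^{1+\epsilon})$ queries. Both claims follow because the running time bounds
the number of queries.
\end{proof}

\begin{corollary}[Chang~\cite{Cha18}]
No deterministic algorithm for {\sc metric $1$-median} with $O(n^{1+o(1)})$
queries, or with $O(n^{1+o(1)})$ running time, has a constant approximation
ratio.
\end{corollary}
\begin{proof}
To exclude a ratio $c$, apply Theorem~\ref{thm:lower} with $\epsilon=1$ and any
integer $h\ge2$ satisfying $2h-1\ge c$.
\end{proof}

\end{document}
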